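# Local survival implies complete survival for the Williams–Bjerknes model on regular trees: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Louidor, Tessler and Vandenberg-Rodes proved that the thresholds for local and complete survival of the Williams–Bjerknes model on a regular tree coincide. We give a short, self-contained proof. Its main step shows that a hitting time of the dual process has finite mean as soon as it is almost surely finite. The argument works at each fixed infection rate. It also shows that there is no local survival at the threshold, as those authors conjectured.

## 1. Introduction

Let $\mathbb T$ be the $d$-regular tree, $d\ge3$, with graph distance $\rho$ and a fixed vertex $o$. In the Williams–Bjerknes model [8], or biased voter model, each infected vertex infects each neighbour at rate $\lambda\ge1$, and each healthy vertex heals each neighbour at rate $1$. Let $\xi^A_t$ be the infected set at time $t$, started from a finite nonempty set $A$. At its jump times, $|\xi_t^A|$ is a random walk that steps up with probability $\lambda/(\lambda+1)$. Hence
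$$\mathbb P(\xi^A_t\neq\emptyset\text{ for all }t)=1-\lambda^{-|A|}.\tag{1}$$

Consider the events
$$\Omega_l^A=\{o\in\xi^A_t\text{ for arbitrarily large }t\},\qquad \Omega_c^A=\{o\in\xi^A_t\text{ for all large }t\}.$$
The model *survives locally* if $\mathbb P(\Omega^A_l)>0$, and *survives completely* if $\mathbb P(\Omega^A_c)>0$. Neither property depends on $A$ or $o$ (see Section 2). Let $\lambda_l$ and $\lambda_c$ be the infima of the rates at which they hold. Clearly $\lambda_l\le\lambda_c$.

### Previous results

Madras and Schinazi [4] showed that $\lambda_l\ge d/(2\sqrt{d-1})>1$. Louidor, Tessler and Vandenberg-Rodes [3] proved that both thresholds are finite and, as their main theorem, that $\lambda_c=\lambda_l$. They conjectured that there is no local survival at $\lambda_l$. The corresponding statement for the contact process is due to Zhang [9].

The proof in [3] is the only one I know. It studies the time $\tau$ that the dual process needs to reach a given neighbour of its starting point, and it has five parts:

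1. a comparison of thresholds on subtrees with boundary conditions;
2. an analogue of Zhang's lemma, proved with an embedded branching process following Salzano and Schonmann [6];
3. large deviation bounds for the size and spread of the dual;
4. a construction with many successive trials, showing that $\mathbb P(\tau>t)$ decays faster than any power of $t$;
5. a time discretisation and a Borel–Cantelli argument.

### What is new

We give a new proof of the main theorem of [3], in a form that also applies at the threshold.

**Theorem 1.** *Let $d\ge3$ and $\lambda\ge1$. If the model survives locally at $\lambda$, then it survives completely at $\lambda$. In particular, $\lambda_c=\lambda_l$.*

The proof is the chain
$$\text{local survival}\ \Longrightarrow\ \tau<\infty\text{ a.s.}\ \Longrightarrow\ \mathbb E\tau<\infty\ \Longrightarrow\ \text{complete survival}.$$
It uses none of the five parts above. The first implication is optional stopping, and the last is Jensen's inequality. The main new idea is in the middle one. Two particles on different sides of a vertex try to reach it independently, so if $\mathbb E\tau=\infty$, the time they need is negligible compared with $\tau$. We may therefore replace the dual by its convex hull, and the hull does not drift away. This gives less than the tail bound of [3], but a finite mean is all that is needed.

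From [3] we keep the idea of studying $\tau$ together with a process in which one vertex is held infected. We also use the graphical construction of Harris [2] (see also [1]) and the thinning relation of Sudbury and Lloyd [7], which we verify directly.

A short continuity argument then settles the conjecture, which is the case $\lambda=\lambda_l$ of the next theorem. The other cases and the finiteness of $\lambda_l$ are known from [3], and we reprove them.

**Theorem 2.** *We have $d/(2\sqrt{d-1})\le\lambda_l<d-1$. For every finite nonempty $A$,*
$$\mathbb P(\Omega_l^A)=\mathbb P(\Omega_c^A)=\begin{cases}0,&\lambda\le\lambda_l,\\ 1-\lambda^{-|A|},&\lambda>\lambda_l.\end{cases}$$

## 2. The model and its dual

For each ordered pair $(v,u)$ of neighbours, place *jump arrows* $v\to u$ at rate $1$ and *birth arrows* $v\to u$ at rate $\lambda-1$, using independent Poisson processes. The arrows drive two processes.

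* **The infection $\xi^A$.** At a jump arrow $v\to u$, the vertex $v$ copies the state of $u$. At a birth arrow it does so only if $u$ is infected.
* **The dual $\eta^A$.** Start with one particle at each vertex of $A$. At a jump arrow $v\to u$, a particle at $v$ moves to $u$. At a birth arrow it stays at $v$ and places a child at $u$. Particles at the same vertex merge.

Both are nonexplosive Markov chains on finite sets, since their sizes are dominated by Yule processes. Both are increasing in $A$, and $\eta^{A\cup B}_t=\eta_t^A\cup\eta_t^B$. We write $v$ for $\{v\}$. Following only the jump arrows from $v$ gives a simple random walk of rate $d$ that stays inside $\eta^v$. In particular, the dual never dies out.

Put
$$\tau(A,z)=\inf\{t\ge0:z\in\eta^A_t\}.$$
Fix a neighbour $x$ of $o$ and let $\tau=\tau(x,o)$. By symmetry, $\tau(v,u)$ has the law of $\tau$ for all neighbours $v,u$.

We use the following standard fact about Markov chains.

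> **(Z)** Suppose that from every state in $S$ the chain visits $S'$ with probability at least $c>0$. Then almost surely, if it is in $S$ at arbitrarily large times, it is in $S'$ at arbitrarily large times.

It follows from Lévy's zero–one law, applied for each $n$ to the event of a visit to $S'$ after time $n$.

If $u$ and $v$ are neighbours, then with probability $1/(d\lambda+1)$ a jump arrow $v\to u$ occurs before any arrow out of $u$. In that case $v$ takes the present state of $u$. So by (Z), if $u$ is infected at arbitrarily large times, then almost surely so is $v$, and likewise for healthy. Thus $\Omega_l^A$ and $\Omega_c^A$ do not depend on $o$, up to null sets. Whether they have positive probability does not depend on $A$ either, by monotonicity, because $\xi^A$ can grow to contain any given finite set.

## 3. Proof of Theorem 1

By (1) there is no survival at $\lambda=1$, so assume $\lambda>1$. Theorem 1 follows from Propositions 3, 5 and 6.

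### Step 1. The hitting time is finite

**Proposition 3.** *If the model survives locally, then $\tau<\infty$ almost surely.*

*Proof.* Let $L$ and $\hat L$ be the generators of $\xi$ and $\eta$, and put $p=1-1/\lambda$. For a function $f$ on finite sets, let $Kf(A)=\mathbb Ef(A')$, where $A'$ keeps each point of $A$ independently with probability $p$. The thinning relation of [7] is
$$LK=K\hat L.\tag{2}$$

To check it, write each generator as a sum over edges. Thinning outside an edge commutes with the terms for that edge, so it suffices to treat a graph with a single edge. Its states are $00,10,01,11$, and by subtracting a constant we may assume $f_{00}=0$. Then
$$Kf(10)=pf_{10},\qquad Kf(11)=p^2f_{11}+p(1-p)(f_{10}+f_{01}).$$
Both sides of (2) vanish at $00$. At $10$, and symmetrically at $01$,
$$LKf(10)=\lambda Kf(11)-(\lambda+1)Kf(10)=p\big[(\lambda-1)f_{11}+f_{01}-\lambda f_{10}\big]=K\hat Lf(10).$$
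At $11$,
$$K\hat Lf(11)=\big[p^2-p(1-p)(\lambda-1)\big](f_{10}+f_{01}-2f_{11})=0=LKf(11).$$
This proves (2).

Now let $g(A)=\mathbb P(\tau(A,o)<\infty)$, with $g(\emptyset)=0$. As a hitting probability, $g$ satisfies $\hat Lg\le0$. By (2), $LKg\le0$, so $Kg(\xi_t^v)$ is a bounded supermartingale for each vertex $v$. It starts at $p\,g(v)$, and it is at least $p$ whenever $o$ is infected. Optional stopping gives
$$g(v)\ \ge\ \mathbb P(o\in\xi^v_t\text{ for some }t)\ \ge\ \mathbb P(\Omega_l^v).$$
By Section 2 and symmetry, the right side is a positive constant independent of $v$. So from every nonempty set the dual hits $o$ with at least this probability. The dual is never empty, so (Z) gives $\tau<\infty$ almost surely. ∎

### Step 2. The hitting time has finite mean

Let $[A]$ be the convex hull of $A$. Thus $z\in[A]$ if and only if $z\in A$ or $A$ meets two different components of $\mathbb T\setminus\{z\}$.

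**Lemma 4.** *The random variable $D=\sup_{t\ge0}\rho(o,[\eta^x_t])$ has finite mean.*

*Proof.* Let $q=\mathbb P(z\in[\eta^z_t]\text{ for all }t)$, which does not depend on $z$. We first show that $q>0$. With positive probability, the first transition of $\eta^z$ is a birth, say at $z'$. Follow the two random walks that then start from $z$ and $z'$. By transience, each has positive probability of never crossing the edge $zz'$. These two events depend on arrows out of disjoint sets of vertices, so they are independent. When both occur, $z$ stays in the hull forever.

A vertex $z$ can leave the hull only when a particle jumps from $z$ to a neighbour. Indeed, after any other transition, either $z$ is occupied or the same components of $\mathbb T\setminus\{z\}$ are occupied as before.

Start with the particle at $z_0=x$. If $z_0$ ever leaves the hull of that particle's descendants (itself included), then at that moment one of them jumps to a neighbour $z_1$. Start afresh with this particle and its descendants, and continue in the same way. By the strong Markov property, the number $N$ of restarts satisfies $\mathbb P(N\ge k)=(1-q)^k$. At every time, $[\eta^x_t]$ contains one of $z_0,\dots,z_N$. Hence $D\le N+1$. ∎

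We shall compare the truncated means
$$m_n(A,z)=\mathbb E[\tau(A,z)\wedge n],\qquad m_n=\mathbb E[\tau\wedge n].$$
Once a particle reaches a vertex, its descendants reach a given neighbour after a further time distributed as $\tau$. Apply this along the path from $z$ to $w$, and use the subadditivity of $t\mapsto t\wedge n$. This gives
$$m_n(A,w)\le m_n(A,z)+\rho(z,w)\,m_n.\tag{3}$$
The Markov property at a fixed time $s$ gives
$$m_n\le s+\mathbb E\big[m_n(\eta^x_s,o);\ \tau>s\big].\tag{4}$$
Finally, let $J_s$ be the number of steps taken up to time $s$ by the random walk from $x$. It is Poisson with mean $ds$. The set $\eta_s^x$ contains a vertex within distance $1+J_s$ of $o$, so (3) gives
$$m_n(\eta^x_s,o)\le(1+J_s)\,m_n.\tag{5}$$
None of (3)–(5) requires $\tau$ to be finite.

**Proposition 5.** *If $\tau<\infty$ almost surely, then $\mathbb E\tau<\infty$.*

*Proof.* Passing from neighbour to neighbour shows that $\tau(a,z)<\infty$ almost surely for all vertices $a,z$. Suppose that $\mathbb E\tau=\infty$, so that $m_n\to\infty$. We claim that for every finite $A$,
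$$\frac{m_n(A,z)}{m_n}\longrightarrow0\qquad\text{for all }z\in[A].\tag{6}$$

This is trivial if $z\in A$. Otherwise, choose $a,b\in A$ in different components of $\mathbb T\setminus\{z\}$. Each of $\tau(a,z)$ and $\tau(b,z)$ is determined by the arrows out of the vertices of its own component, so they are independent. Also, $\tau(A,z)$ is at most their minimum. Hence, for every $r>0$,
$$\begin{aligned}m_n(A,z)&\le\int_0^n\mathbb P(\tau(a,z)>t)\,\mathbb P(\tau(b,z)>t)\,dt\\ &\le r+\mathbb P(\tau(a,z)>r)\,\rho(b,z)\,m_n,\end{aligned}$$
where we used $m_n(b,z)\le\rho(b,z)m_n$ from (3). Divide by $m_n$, let $n\to\infty$, and then let $r\to\infty$. This proves (6).

Take $z$ to be the point of $[A]$ closest to $o$. By (3) and (6),
$$\limsup_{n\to\infty}\frac{m_n(A,o)}{m_n}\le\rho(o,[A]).$$
Now divide (4) by $m_n$ and let $n\to\infty$. The reverse Fatou lemma applies because of (5), and it gives
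$$1\le\mathbb E\big[\rho(o,[\eta_s^x]);\ \tau>s\big]\le\mathbb E[D;\ \tau>s]\qquad\text{for every }s.$$
But $D$ is integrable and $\tau$ is finite, so the right side tends to $0$ as $s\to\infty$. This is a contradiction. ∎

### Step 3. A finite mean gives complete survival

**Proposition 6.** $\ \mathbb P(o\in\xi^o_t\text{ for all }t\ge0)\ge e^{-d\,\mathbb E\tau}$.

*Proof.* Let $\xi^*$ be the infection started from $o$ with all arrows out of $o$ deleted, so that $o$ stays infected. Fix $t$ and a neighbour $y$ of $o$. Run the dual from $y$ backwards through the arrows, from time $t$ to time $0$.

Until this dual reaches $o$, the update rules say that $y\in\xi_t^*$ exactly when some dual particle sits on a vertex that is infected in $\xi^*$ at the corresponding time. The vertex $o$ is always infected, and no other vertex is infected at time $0$. So $y\in\xi_t^*$ if and only if this dual reaches $o$. Time reversal preserves the law of the arrows, and hence
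$$\mathbb P(y\notin\xi^*_t)=\mathbb P(\tau>t).$$
It follows that
$$H=\sum_{y\sim o}\int_0^\infty\mathbf 1\{y\notin\xi_t^*\}\,dt$$
has mean $d\,\mathbb E\tau$.

The processes $\xi^o$ and $\xi^*$ agree forever unless some jump arrow $o\to y$ occurs at a time when $y$ is healthy in $\xi^*$. The arrows out of $o$ are independent of $\xi^*$. So, given $\xi^*$, no such arrow occurs with probability $e^{-H}$. By Jensen's inequality, $\mathbb Ee^{-H}\ge e^{-d\,\mathbb E\tau}$. ∎

This completes the proof of Theorem 1.

## 4. Proof of Theorem 2

This section is not needed for Theorem 1.

**No local survival at $\lambda_l$.** Put
$$\psi_s(\lambda)=\mathbb E_\lambda[1+J_s;\ \tau>s].$$
By (4) and (5), $m_n\le s+\psi_s(\lambda)m_n$. Therefore
$$\psi_s(\lambda)<1\quad\Longrightarrow\quad\mathbb E_\lambda\tau\le\frac{s}{1-\psi_s(\lambda)}<\infty.\tag{7}$$

Suppose that the model survives locally at $\lambda$. Then $\lambda>1$, and $\mathbb E\tau<\infty$ by Propositions 3 and 5. In particular, $s\,\mathbb P(\tau>s)\to0$ as $s\to\infty$. Since $J_s$ has mean and variance $ds$, the Cauchy–Schwarz inequality gives
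$$\psi_s(\lambda)\le(1+ds)\,\mathbb P(\tau>s)+\sqrt{ds\,\mathbb P(\tau>s)}\longrightarrow0.$$
Fix $s$ with $\psi_s(\lambda)<1$.

Give the birth arrows independent uniform labels in $[0,1]$. For $1<\lambda'<\lambda$, construct the dual with parameter $\lambda'$ by keeping the birth arrows with label at most $(\lambda'-1)/(\lambda-1)$. This does not change $J_s$. Up to time $s$, the original dual uses only finitely many arrows. So almost surely the two duals agree on $[0,s]$ once $\lambda'$ is close enough to $\lambda$.

By dominated convergence, $\psi_s(\lambda')<1$ for some $\lambda'<\lambda$. By (7) and Proposition 6, the model survives completely at $\lambda'$, so $\lambda>\lambda'\ge\lambda_l$. Thus $\mathbb P(\Omega^A_l)=\mathbb P(\Omega_c^A)=0$ for all $\lambda\le\lambda_l$.

**Above $\lambda_l$.** Adding birth arrows can only enlarge the infection, so the model survives locally at every $\lambda>\lambda_l$. By Section 3, symmetry and monotonicity, complete survival then has probability at least $e^{-d\,\mathbb E\tau}>0$ from every finite nonempty set. By Lévy's zero–one law, it occurs almost surely on the event that the infection never dies out. Now apply (1).

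**The upper bound.** Starting from $x$, follow all jump arrows, and also those birth arrows that point towards $o$. This path stays inside $\eta^x$. Until it reaches $o$, its distance from $o$ decreases at rate $\lambda$ and increases at rate $d-1$. So $\tau<\infty$ almost surely at $\lambda=d-1$. By Propositions 5 and 6, the model survives completely at this rate. By the first part of the proof, $\lambda_l<d-1$.

**The lower bound.** We use the standard exponential weights, as in [3, 5]. Let $\alpha=(d-1)^{-1/2}$ and $F(A)=\sum_{v\in A}\alpha^{\rho(o,v)}$. Merging can only decrease $F$, so for $o\notin A$,
$$\hat LF(A)\le\big[\lambda\big(\alpha^{-1}+(d-1)\alpha\big)-d\big]F(A)=\big(2\lambda\sqrt{d-1}-d\big)F(A).$$
If $\lambda\le d/(2\sqrt{d-1})$, then $F(\eta^x_{t\wedge\tau})$ is a nonnegative supermartingale. It starts at $\alpha$ and is at least $1$ at time $\tau$. Hence $\mathbb P(\tau<\infty)\le\alpha<1$, and Proposition 3 rules out local survival. ∎

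## References

1. D. Griffeath, *Additive and Cancellative Interacting Particle Systems*, Lecture Notes in Mathematics 724, Springer, 1979.
2. T. E. Harris, Additive set-valued Markov processes and graphical methods, *Ann. Probab.* 6 (1978), 355–378.
3. O. Louidor, R. Tessler and A. Vandenberg-Rodes, The Williams–Bjerknes model on regular trees, *Ann. Appl. Probab.* 24 (2014), 1889–1917. arXiv:1211.5694.
4. N. Madras and R. Schinazi, Branching random walks on trees, *Stochastic Process. Appl.* 42 (1992), 255–267.
5. R. Pemantle, The contact process on trees, *Ann. Probab.* 20 (1992), 2089–2116.
6. M. Salzano and R. H. Schonmann, A new proof that for the contact process on homogeneous trees local survival implies complete convergence, *Ann. Probab.* 26 (1998), 1251–1258.
7. A. Sudbury and P. Lloyd, Quantum operators in classical probability theory. IV. Quasi-duality and thinnings of interacting particle systems, *Ann. Probab.* 25 (1997), 96–114.
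8. T. Williams and R. Bjerknes, Stochastic model for abnormal clone spread through epithelial basal layer, *Nature* 236 (1972), 19–21.
9. Y. Zhang, The complete convergence theorem of the contact process on trees, *Ann. Probab.* 24 (1996), 1408–1443.
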